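# A converse to the Hingston–Wahl self-intersection theorem on all closed oriented manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hingston and Wahl showed that the $k$-th iterated loop coproduct vanishes on homology classes carried by loops with at most $k$-fold points. They proved the converse for spheres and projective spaces. We prove the converse, up to the additive error $n+4$, for every closed oriented manifold of dimension $n\ge3$ and every coefficient field. We also show that an error linear in $n$ is unavoidable. For intersections at the base point, we prove the exact converse on all simply connected manifolds with singly generated cohomology. Along the way we extend the Halperin–Lemaire theorem on the top cell of a manifold to every characteristic.

## 1. Introduction

Throughout, $M$ is a closed connected oriented smooth manifold of dimension $n\ge3$. We write $\Lambda=\Lambda M$ for the space of $H^1$ loops and $M\subset\Lambda$ for the constant loops. Coefficients lie in a field $\mathbb F$ unless stated otherwise.

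For $X\in H_*(\Lambda)$, let $\operatorname{int}(X)$ be the least $k$ such that $X$ has a representing cycle in which every nonconstant loop passes through every point at most $k$ times. Define $\operatorname{int}_0(X)$ in the same way, counting only passages through the base point of the loop.

Let $\vee^kX$ be the $k$-th iterated Goresky–Hingston coproduct [GH] of the image of $X$ in $H_*(\Lambda,M)$. It vanishes exactly when the lifted version $\widehat\vee^kX$ of [HW] does. The dual product is written $\circledast$.

### Known results

Hingston and Wahl [HW, Theorem 3.10] proved, for all coefficients and all $k\geq1$, that
$$\operatorname{int}(X)\le k\ \Longrightarrow\ \operatorname{int}_0(X)\le k\ \Longrightarrow\ \vee^kX=0. \tag{1}$$
They proved the converses for spheres and projective spaces [HW, §5], using metrics all of whose geodesics are closed.

Later work gives vanishing results in special cases.

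- Stegemeyer [St] showed that $\vee=0$ for simply connected compact Lie groups of rank at least two.
- Kupper and Stegemeyer [KS] showed that the mod 2 coproduct on the *based* loop space vanishes for simply connected compact symmetric spaces of rank at least two.
- Clivio [Cl] showed that the based coproduct vanishes when $\pi_1M$ is infinite, and computed it for quotients of spheres.

I know of no earlier converse to (1) on general manifolds.

### New results

Call $M$ *exceptional* over $\mathbb F$ if $\pi_1M$ is finite and the algebra $H^*(\widetilde M;\mathbb F)$ of the universal cover is generated by one element, say of degree $r$. In that case put $d=n+r-2$ if $\pi_1M=1$, and $d=n-1$ otherwise.

**Theorem A.** *For every $M$, every field $\mathbb F$, every $X\in H_*(\Lambda;\mathbb F)$ and every $k\ge1$,*
$$\vee^kX=0\ \Longrightarrow\ \operatorname{int}(X)\le k+n+4 .$$
*More precisely:*

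1. *If $M$ is not exceptional, then $\operatorname{int}(X)\le n+4$ for every $X$. In particular, every $\circledast$-product of $n+5$ classes vanishes.*
2. *If $M$ is exceptional, then no iterate $\vee^k$ vanishes identically, and for homogeneous $X\ne0$,*
$$\vee^kX=0\ \Longrightarrow\ \deg X\le kd+n\ \Longrightarrow\ \operatorname{int}(X)\le k+n+4.$$

The first assertion follows from parts 1 and 2 by splitting $X$ into homogeneous components.

**Theorem B.** *Let $R$ be a field or $\mathbb Z$. Let $M$ be simply connected, with $H^*(M;R)\cong R[x]/(x^{m+1})$. Then for all $X\in H_*(\Lambda;R)$ and $k\ge1$,*
$$\operatorname{int}_0(X)\le k\iff\vee^kX=0 .$$

**Theorem C.** *For each $s\ge1$ there are a manifold $M$ of dimension $n=16s+2$ and a class $X\in H_*(\Lambda;\mathbb Q)$ with $\vee^{3s}X=0$ and $\operatorname{int}_0(X)\ge4s$.*

So the exact converse of (1) is false in general, even for $\operatorname{int}_0$, and the error in Theorem A has the optimal order in $n$.

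Theorem A relies on the following result. Here $M_0$ is $M$ with an open ball removed.

**Theorem D.** *If $M$ is not exceptional over $\mathbb F$, then $H_*(\Omega M_0;\mathbb F)\to H_*(\Omega M;\mathbb F)$ is surjective.*

For simply connected $M$, this is due to Halperin and Lemaire [HL] in characteristic zero, and to Félix and Tanré [FT] in sufficiently large characteristic. See [BCHST] for recent improvements, which also exclude finitely many primes. Theorem D has no restriction on the characteristic.

I do not determine the best constant in Theorem A, nor whether it holds over $\mathbb Z$.

The proof of Theorem A has two parts. A geometric construction turns a bound on passages through one ball into a bound on multiplicities at all points (§2). Hochschild homology then provides cycles with few passages through that ball (§§3–7). Signs that play no role are written $\pm$.

## 2. From one ball to all points

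Call a continuous map $g$ *piecewise $C^1$* if its source has a locally finite closed cover $\{C_j\}$ such that $g$ agrees on $C_j$ with a $C^1$ map $g_j$ defined near $C_j$.

**Lemma 2.1.** *Composition with a piecewise $C^1$ map is continuous on $H^1$ paths.*

*Proof.* The map $g$ is locally Lipschitz, and $(g\gamma)'=dg_j(\gamma')$ almost everywhere on $\gamma^{-1}(C_j)$. Let $\gamma_i\to\gamma$ in $H^1$. Along a subsequence, $\gamma_i'\to\gamma'$ almost everywhere, with an $L^2$ majorant. For fixed $t$ and large $i$, $\gamma_i(t)\in C_j$ implies $\gamma(t)\in C_j$. Hence $(g\gamma_i)'\to(g\gamma)'$ almost everywhere, and dominated convergence applies. ∎

**A flow.** Fix a smooth triangulation of $M$, with barycentric coordinates $\lambda_v$. Choose distinct real numbers $c_v$, and define a piecewise $C^1$ flow by
$$\lambda_v(\phi_\theta p)=\frac{e^{c_v\theta}\lambda_v(p)}{\sum_u e^{c_u\theta}\lambda_u(p)}.$$
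Each orbit is constant or injective.

**A spine.** The dual $n$-cell of a vertex $v$ is the set where $\lambda_v$ is a largest coordinate. Glue these cells abstractly along the $(n-1)$-cells dual to the edges of a maximal tree. The result is a PL ball, which we identify with a convex polytope $Q\subset\mathbb R^n$.

The natural map $\chi:Q\to M$ is injective on $\operatorname{int}Q$. It is a smooth embedding on each simplex of some triangulation of $Q$. The set $Y=\chi(\partial Q)$ is the complement of $\chi(\operatorname{int}Q)$, and at each point of $Y$ the largest barycentric coordinate occurs at least twice. We claim that
$$\text{for each }p\in M,\quad \phi_\theta p\in Y\ \text{ for at most } n \text{ values of }\theta. \tag{2}$$
Indeed, consider the functions $\log\lambda_v(p)+c_v\theta$ with $\lambda_v(p)>0$. These are at most $n+1$ affine functions of $\theta$ with distinct slopes, so their maximum has at most $n$ corners.

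**An expansion.** Translate $Q$ so that the Euclidean ball $\{|y|\le2\delta\}$ lies in the interior of one simplex. Put
$$B=\chi\{|y|\le\delta\},\qquad D=\chi\{|y|\le2\delta\},\qquad S=\partial D,\qquad M_0=M\setminus\operatorname{int}D .$$
Let $\|\cdot\|$ be the gauge function of $Q$. The self-map
$$y\longmapsto \frac{y}{\|y\|+\max(0,\delta^2-|y|^2)}$$
of $Q$ fixes $\partial Q$. It therefore descends to a piecewise $C^1$ map $f:M\to M$ homotopic to the identity. Inspection along rays shows that
$$f\text{ is injective on }\operatorname{int}B,\qquad f^{-1}(Y)=M\setminus\operatorname{int}B. \tag{3}$$

A *segment* is a path in $D$, possibly constant, that is affine in the coordinates $y$. A path has *weight at most $k$* if it is a concatenation of paths in $M_0$ and at most $k$ segments.

**Proposition 2.2.** *There is a continuous map $\Sigma:\Lambda\to\Lambda$, homotopic to the identity, with the following property. If a loop $\gamma:[0,1]\to M$ has weight at most $k$, then $\Sigma\gamma$ is constant or passes through every point at most $k+n+1$ times.*

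*Proof.* Choose a smooth function $\kappa\ge0$ on $M$ with zero set $B$. Put
$$\tau(t)=\int_0^t\kappa(\gamma(s))\,ds,\qquad \gamma_1(t)=\phi_{\tau(t)}f(\gamma(t)).$$
Close up $\gamma_1$ by the path $\phi_\theta f(\gamma(0))$, with $\theta$ running from $\tau(1)$ to $0$. Let $\Sigma\gamma$ be the constant speed reparametrization of this loop.

Constant speed reparametrization is continuous and homotopic to the identity, by a theorem of Anosov (see [HW, §1.1]). So $\Sigma$ is continuous by Lemma 2.1. Scaling $\tau$ to zero gives $\Sigma\simeq\Lambda f\simeq\mathrm{id}$.

Fix $p\in M$. The closing path is constant or injective, and the reparametrization collapses pauses. It therefore suffices to show that $\gamma_1^{-1}(p)$ has at most $k+n$ components.

By convexity, $\gamma^{-1}(B)$ is a union of at most $k$ closed intervals, at most one for each segment. Call these intervals *pieces*. A nonempty level set $J=\tau^{-1}(\theta)$ is either a component of $\gamma^{-1}(B)$ or a single point outside $\gamma^{-1}(B)$. Let $l(J)$ be the number of pieces in $J$, so that $\sum_Jl(J)\le k$. On $J$, the equation $\gamma_1(t)=p$ reads $f(\gamma(t))=\phi_{-\theta}p$.

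- Suppose $\phi_{-\theta}p\notin Y$. By (3), the equation forces $\gamma(t)$ to be one specified point of $B$. The solution set then has at most $l(J)$ components.
- Suppose $\phi_{-\theta}p\in Y$. The solutions lie in $J\setminus\gamma^{-1}(\operatorname{int}B)$. By strict convexity this set has at most $l(J)+1$ components, and $\gamma$ is constant on each.

By (2), the second case occurs for at most $n$ level sets. Summing over $J$ gives $k+n$. ∎

## 3. Weighted Hochschild cycles

Let $G$ be the monoid of $H^1$ Moore loops at a point $x_0\in S$. Let $G_k\subset G$ consist of the loops of weight at most $k$. Then $G_iG_j\subset G_{i+j}$ and $G_0\simeq\Omega M_0$.

A *weighted model* is a nonnegatively graded dg algebra $A$ together with:

- a second grading of the underlying algebra, called weight;
- a dg algebra quasi-isomorphism $A\to C_*(G)$ that sends elements of weight $k$ into $C_*(G_k)$.

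Let $\mathcal C(A)=\bigoplus_sA^{\otimes(s+1)}$ be the Hochschild complex, with elements written $a_0|\cdots|a_s$. The weight of such an element is the sum of the weights of the $a_i$.

**Proposition 3.1.** *For a weighted model $A$ there is an isomorphism $HH_*(A)\cong H_*(\Lambda)$ under which a cycle of weight at most $k$ gives a class with $\operatorname{int}\le k+n+2$.*

*Proof.* We make Goodwillie's isomorphism [Go] explicit. Define $\Delta^s\times G^{s+1}\to\Lambda$ as follows. Given $(t_0,\dots,t_s)$ and loops $g_i$ of durations $l_i$, take the loop $g_0\cdots g_s$, start it at time $\sum_it_i(l_0+\dots+l_i)$, and rescale it to period one.

These maps respect faces, so they define a map from the fat realization of the cyclic bar construction of $G$ to $\Lambda$. This map covers the standard weak equivalence $BG\to M$ [Ma, §15]. On homotopy fibres it is the equivalence $G\to\Omega M$. Hence it is a weak equivalence. Composing with the shuffle map gives a quasi-isomorphism $\mathcal C(A)\to C_*(\Lambda)$.

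A chain of weight at most $k$ goes to a chain of rotated loops from $G_k$. Rotation splits at most one segment, so these loops have weight at most $k+1$. Now apply $\Sigma$. ∎

**The standard model.** Choose a smooth map $\psi:(D^{n-1},\partial D^{n-1})\to(S,x_0)$ of degree one, and a point $v_0\in\partial D^{n-1}$. Send $v\in D^{n-1}$ to the path $\psi([v_0,v])$ followed by the segment from $\psi(v)$ to $x_0$. This gives a chain $z\in C_{n-1}(G_1)$ of loops in $D$, whose boundary $w$ generates $H_{n-2}(\Omega S)$. Put
$$A_0=C_*(G_0),\qquad A=A_0\langle z\rangle,\qquad dz=w,$$
where $z$ is freely adjoined. Give $A_0$ weight zero and $z$ weight one.

The map $A\to C_*(G)$ is a quasi-isomorphism by the Adams–Hilton theorem on cell attachments [AH]. This does not require simple connectivity. Indeed, by [HT], chains on loop spaces are naturally computed on reduced simplicial sets by the extended cobar construction, in which attaching a simplex of dimension at least two freely adjoins a generator. Hence $M=M_0\cup_SD$ gives a homotopy pushout of dg algebras. In that pushout we may replace $C_*(\Omega S)\to C_*(\Omega D)$ by the equivalent inclusion of tensor algebras $T(w)\to T(w,z)$.

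## 4. Proof of Theorem D

In this section and the next, $A$ is the standard model. Write
$$L=H(A_0),\qquad H=H(A),\qquad K=\operatorname{im}(L\to H).$$
Choose a graded linear map $\sigma$ from $K$ to the cycles of $A_0$ such that $\sigma(y)$ represents $y$. We also write $\sigma(y)$ and $w$ for the corresponding classes in $L$.

**Lemma 4.1.** *Consider the map*
$$\mu:L\otimes K\to H(A/A_0),\qquad x\otimes y\mapsto[x\,z\,\sigma(y)].$$
*If $K=H$ in degrees below $e$, then $\mu$ is onto in degree $e$. If $K=H$, then $\mu$ is an isomorphism. The connecting map to $L$ sends $\mu(x\otimes y)$ to $\pm xw\sigma(y)$.*

*Proof.* Cutting each word at its first $z$ identifies $A/A_0$ with $A_0\otimes z\otimes A$ as a graded vector space. It contains the subcomplex $A_0\otimes z\otimes\sigma K$, whose homology is $L\otimes K$ shifted by $n-1$.

Filter the quotient $A_0\otimes z\otimes(A/\sigma K)$ by the degree of the last factor. The term of the differential that replaces the first $z$ by $w$ lowers this degree by at least $n-1\ge2$. So $E^2=L\otimes z\otimes(H/K)$. Thus the quotient has no homology below degree $e+n-1$, and it is acyclic if $K=H$. The last assertion follows from $dz=w$. ∎

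The next lemma is the moment map identity for the intersection bibracket of Massuyeau and Turaev [MT]. We include the construction. Give $L\otimes L$ the outer bimodule structure, $a(x\otimes y)b=ax\otimes yb$.

**Lemma 4.2.** *Let $M$ be simply connected and let $b\in L$ be homogeneous. There is a graded derivation $\theta_b:L\to L\otimes L$ with $\theta_b(w)=\pm b\otimes1\pm1\otimes b$.*

*Proof.* Choose $x_1\in S$ with $x_1\ne x_0$. Let $\Omega^0$ be the space of loops at $x_0$ in $M_0\setminus\{x_1\}$. Let $\Omega^1$ be the space of loops at $x_1$ in $M_0\setminus\{x_0\}$. The deleted points lie on the boundary, so both spaces have homology $L$. The map
$$\Omega^0\times\Omega^1\times I^2\to M\times M,\qquad(\alpha,\beta,s,t)\mapsto(\alpha(s),\beta(t)),$$
misses the diagonal when $(s,t)\in\partial I^2$.

For $a\in L$, cap $a\times b\times[I^2]$ with the pulled-back Thom class of the diagonal. The result is an absolute homology class in the open set where $\alpha(s)$ and $\beta(t)$ are close. On that set form the pair of paths
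$$\bigl(\alpha|_{[0,s]}\,\beta|_{[t,1]},\ \ \beta|_{[0,t]}\,\alpha|_{[s,1]}\bigr),$$
bridging the gaps by short geodesics. These paths lie in a collar enlargement of $M_0$. Closing them with a fixed arc in $S$ gives $\theta_b(a)\in L\otimes L$.

If $\alpha=\alpha_1\alpha_2$, the line $s=1/2$ also misses the diagonal. Splitting the square along this line gives the derivation rule.

Represent $b$ by loops that cross a collar of $S$ along the normal arc at $x_1$, stay outside the collar, and return along that arc. Represent $w$ by loops sweeping out a copy of $S$ pushed into the collar near $x_1$, so that the sweep meets the arc exactly once, transversally. There are then two transverse contributions, from the outgoing and the returning arc. They are $\pm b\otimes1$ and $\pm1\otimes b$. ∎

**Proof of Theorem D for simply connected $M$.** In characteristic zero this is [HL], so let the characteristic be $p>0$. We use McCleary's theorem [Mc]: if the mod $p$ cohomology algebra of a simply connected finite complex needs at least two generators, then the mod $p$ Betti numbers of its based loop space are unbounded.

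Suppose $K\ne H$, and let $e$ be the least degree in which they differ. We show that the numbers $\dim H_i$ are bounded, so that $M$ is exceptional.

*Step 1: there is a nonzero $y\in K$, of degree $t\le e-n+1$, with $K_{>0}\,y=0$.*

A class in $H_e\setminus K_e$ has nonzero image in $H_e(A/A_0)$, and the connecting map kills this image. Lemma 4.1 therefore gives a nontrivial relation
$$\sum_ix_i\,w\,\sigma(y_i)=0\quad\text{in }L .$$
Here the $x_i$ are homogeneous and linearly independent, the $y_i\in K$ are nonzero, and $|x_i|+|y_i|=e-n+1$.

Let $b\in L$ have positive degree. Apply $\theta_b$ to the relation and project to $L\otimes K$. The terms containing $\theta_b(x_i)$ vanish, because $w=0$ in $K$. This leaves
$$\sum_i\bigl(\pm x_i\otimes by_i\ \pm\ x_ib\otimes y_i\ \pm\ x_iw\,\theta_b(\sigma y_i)\bigr)=0 .$$
Take the component whose first factor has degree $\min_i|x_i|$. Since $|b|,|w|>0$, only terms of the first kind contribute. Thus $by_i=0$ whenever $|x_i|$ is minimal. Let $y$ be one of these $y_i$.

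*Step 2: $\dim H_t=1$, and $H_i=0$ for $t<i<t+n-1$.*

This is the usual argument about integrals in Hopf algebras. The image $K$ is a connected Hopf algebra, and $\Delta(b)\Delta(y)=0$ for $b\in K_{>0}$. Induction on $|b|$ gives
$$(1\otimes b)\Delta y\in(K\otimes1)\Delta y .$$
Compare the components whose second factor has degree $|b|$. On the left this component is $\pm y\otimes b$. So $b=0$ if $|b|>t$, and $b\in\mathbb Fy$ if $|b|=t$. The claim follows, because $K=H$ below degree $e\ge t+n-1$.

*Step 3: the Betti numbers are eventually periodic.*

Let $P=A/(A_{>t}+dA_{t+1})$, a dg module with homology $H_{\le t}$. Put $V=H(P\otimes^{\mathbf L}_A\mathbb F)$.

Since $\operatorname{Tor}^A(\mathbb F,\mathbb F)=H_*(M)$, filtering $P$ by its truncations gives a spectral sequence $H_*(M)\otimes H_{\le t}\Rightarrow V$. So $V$ vanishes above degree $t+n$, and $V_0$ and $V_{t+n}$ are one-dimensional.

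By Step 2, the kernel of $A\to P$ has no homology below degree $t+n-1$. The same holds for its derived tensor product with $\mathbb F$. Since $A\otimes^{\mathbf L}_A\mathbb F\simeq\mathbb F$, we get $V_i=0$ for $0<i<t+n$.

Now filter the second factor of $P\otimes_A^{\mathbf L}A\simeq P$ by its truncations. The resulting spectral sequence $V\otimes H\Rightarrow H_{\le t}$ has two columns. It gives $H_i\cong H_{i+t+n-1}$ for all large $i$. Each $H_i$ is finite-dimensional, so the Betti numbers are bounded.

**The general case.** Since $\pi_1M_0=\pi_1M$, it suffices to prove surjectivity for $\Omega(\widetilde M\setminus Z)\to\Omega\widetilde M$, where $Z$ is the preimage of the centre of $D$.

If $\pi_1M$ is finite, enclose $Z$ in one ball and apply the simply connected case to $\widetilde M$.

If $\pi_1M$ is infinite, let $C\subset\widetilde M$ be a compact set containing all loops of a given cycle. There is an isotopy that moves the finite set $Z\cap C$ out of $C$ and fixes both $Z\setminus C$ and the base point. The inverse isotopy moves the cycle off $Z$. ∎

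## 5. Proof of Theorem A(1)

By Theorem D, $K=H$. By Proposition 3.1, it suffices to show that every class in $HH_*(A)$ has a representative of weight at most two.

**A normal form.** Lemma 4.1 and the long exact sequence give $L=\sigma H\oplus Lw\,\sigma H$, where the second summand is isomorphic to $L\otimes H$. Since $|w|>0$, iteration gives
$$L=\bigoplus_{a\ge0}L^a,\qquad L^a=\sigma H\,(w\,\sigma H)^a\cong H^{\otimes(a+1)} .$$
This is the familiar normal form for an inert element; compare [An, HL]. In particular,
$$L^a\otimes L^b\to L^{a+b+1},\quad x\otimes y\mapsto xwy,\quad\text{is an isomorphism.} \tag{4}$$

**A smaller complex.** Let $\mathcal C'=\bigoplus_sA\otimes A_0^{\otimes s}$ be the Hochschild complex of $A_0$ with coefficients in $A$. For the free extension $A=A_0\langle z\rangle$ there is the standard exact sequence of bimodules
$$0\to A\otimes z\otimes A\to A\otimes_{A_0}A\to A\to0,\qquad 1\otimes z\otimes1\mapsto z\otimes1-1\otimes z .$$
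Since $A$ is semifree over $A_0$, the bar construction $B(A,A_0,A)$ resolves the middle term. Hence $B(A,A_0,A)\oplus(A|z|A)\subset B(A,A,A)$ is a semifree bimodule resolution of $A$. It follows that the inclusion $\mathcal C'\oplus(A|z)\subset\mathcal C(A)$ is a quasi-isomorphism.

Take a cycle $c+a|z$ with $c\in\mathcal C'$. Then $a$ is a cycle of $A$. Since $K=H$, we can subtract the boundary of some $a'|z$ and assume $a\in A_0$. Then $a|z$ and $dc=-d(a|z)$ have weight at most one. It remains to lower the weight of $c$.

**The weight spectral sequence.** Filter $\mathcal C'$ by weight. For $j\ge1$, the $j$-th graded piece of $A$ is the free $A_0$-bimodule $A_0(zA_0)^j$. Its Hochschild homology is computed by dividing out commutators with $A_0$. So $E^1_j=L^{\otimes j}$, where $(y_1,\dots,y_j)$ stands for $zy_1\cdots zy_j$. For $j\ge2$,
$$d^1(y_1,\dots,y_j)=\sum_{i=1}^{j-1}\pm(y_1,\dots,y_iwy_{i+1},\dots,y_j)\ \pm\ (y_2,\dots,y_{j-1},y_jwy_1).$$

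We claim that this complex is exact at every $j\ge3$. Split $E^1_j=U_j\oplus W_j$, according as $y_1\in L^0$ or $y_1\in\bigoplus_{a\ge1}L^a$. For $j\geq3$, consider the component $U_j\to W_{j-1}$ of $d^1$, applied to tensors with $y_2\in L^a$.

- The term $i=1$ has first entry in $L^{a+1}$. By (4), it defines an isomorphism $U_j\to W_{j-1}$.
- The terms $i\ge2$ lie in $U_{j-1}$.
- The last term has first entry in $L^a$.

So the component $U_j\to W_{j-1}$ is triangular with invertible diagonal, and hence bijective.

Given a $d^1$-cycle in $E^1_j$ with $j\ge3$, subtract a boundary from $U_{j+1}$ to remove its $W_j$-component. What remains is a cycle in $U_j$, which vanishes by injectivity. This proves the claim.

Now suppose $c$ has top weight $j\ge3$. Since $dc$ has weight at most $1\le j-2$, the leading term of $c$ is a $d^1$-cycle. By the claim, subtracting a boundary lowers the weight of $c$. Repeating this brings the weight down to two. ∎

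## 6. The coproduct on exceptional manifolds

### 6.1. Fibrewise operations

We regard $\Lambda$ as a bundle over $M$, with fibre $\Omega=\Omega_qM$. Call a chain map between the complexes of two bundles, or bundle pairs, *local* if it sends chains over $O$ to chains over $O$, for every $O\subset M$.

The mapping cone of a local map has a Serre spectral sequence. Its $E^2$-term is the homology of $M$ with local coefficients in the homology of the cone on a fibre. This gives the following principle.

**(L)** *A local map that is an isomorphism on fibre homology is an isomorphism on homology. If it is onto on fibre homology, with kernel in degrees at most $N$, then its kernel on homology lies in degrees at most $N+n$.*

Recall the chain-level definition of $\vee$ from [HW, §1.5]. One crosses with $I$, caps with the Thom class of the diagonal pulled back by $(\gamma,s)\mapsto(\gamma(0),\gamma(s))$, inserts short geodesics, and cuts. Each step preserves $\gamma(0)$. So for $\omega\in H^{d-n+1}(\Lambda,M)$, the operation
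$$\nabla=(\omega\otimes1)\vee:H_*(\Lambda,M)\to H_{*-d}(\Lambda,M)$$
is induced by a local map. Moreover, $\vee^kX=0$ implies $\nabla^kX=0$.

On the fibre over $q$, represent the Thom class by a cocycle that vanishes on simplices missing a nearby point $q'\ne q$. The ends of $I$ then contribute nothing, so the coproduct lifts to
$$\partial:H_*(\Omega)\to H_{*+1-n}(\Omega\times\Omega).$$
This lift is studied in [Cl]. Splitting $I$ at $1/2$ gives
$$\partial(ab)=\pm(\partial a)(1\times b)\pm(a\times1)\partial b .$$
We also write $\nabla$ for $(\omega\otimes1)\partial$ on $H_*(\Omega)$. If $|u|=d$, then $|u|>|\omega|$, and so
$$\nabla(uy)=\pm(\nabla u)\,y,\qquad \nabla u\in H_0(\Omega). \tag{5}$$

### 6.2. Proof of Theorem B

In this subsection the coefficients are $R$, and $|x|=r$, $n=mr$, $d=n+r-2$. Let $\omega\in H^{r-1}(\Lambda,M)$ be obtained by pulling $x$ back to $S^1\times\Lambda$ and integrating over $S^1$. It restricts to a generator of $H^{r-1}(\Omega)$.

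**Lemma 6.1.** *Let $\Phi$ be the space of paths in $M_0$ from $x_0$ to $S$. Then $\Phi$ has the homology of $S^{r-1}$. Closing the paths up in $D$ induces an isomorphism $H_{r-1}(\Phi)\cong H_{r-1}(\Omega)$.*

*Proof.* The space $\Phi$ is the homotopy fibre of $S\to M_0$. Its homology has finite type, so it suffices to treat fields. The relative Serre spectral sequence
$$H^i(M_0)\otimes\widetilde H^{j-1}(\Phi)\Rightarrow H^{i+j}(M_0,S)$$
is one of modules over $H^*(M_0)=R[x]/(x^m)$. Its abutment $\widetilde H^*(M)$ is free of rank one, on a class of degree $r$.

The lowest nonzero row is therefore row $r$, and it is free of rank one. It survives entirely and accounts for the whole abutment. If there were another nonzero row, the first entry of the lowest such row would also survive, which is impossible.

The last assertion follows by naturality from $H_r(M_0,S)\cong H_r(M,D)$. ∎

We now build a substitute for the space of circles used in [HW]. Fix a radius smaller than the injectivity radius and larger than the radius $\varepsilon$ used to define $\vee$. Let $S_q$ be the sphere of this radius about $q$.

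Let $E_q$ be the space of $H^1$ paths that have both ends on $S_q$ and avoid the open ball about $q$ bounded by $S_q$. These spaces form a bundle $\mathcal E\to M$. Joining both ends radially to $q$ gives a fibrewise map $j:\mathcal E\to\Lambda$. Every loop in its image passes through its base point exactly once.

Taking the initial point makes $\mathcal E$ a bundle over the unit tangent bundle $SM$, with fibre $\Phi$. The constant paths give a section. By Lemma 6.1 and the Leray–Hirsch theorem, $H^*(\mathcal E)$ is free over $H^*(SM)$ on $1$ and $j^*\omega$.

Let $\overline H_*(\mathcal E)$ be the kernel of $H_*(\mathcal E)\to H_*(SM)$. The section splits it off at chain level. The corresponding summand $\overline H_*(E_q)$ has a basis $\xi,u$, of degrees $r-1$ and $d$. We use the same letters for the images in $H_*(\Omega)$.

**Lemma 6.2.** *The element $\nabla u\in R$ is a unit. The classes $u^i$ and $u^i\xi$, for $i\ge0$, form a basis of $H_*(\Omega)$.*

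*Proof.* A loop $j(\beta)$ is within $\varepsilon$ of $q$ only on its two radial arcs. Cutting on the initial arc gives a first loop lying in a ball, and $\omega$ vanishes on such families. Cutting on the final arc gives a family of first loops homotopic to $j$. On that arc the evaluation map is given, in polar coordinates, by the end point $e_1(\beta)\in S_q$ and the radius. Hence
$$\nabla u=\pm\langle j^*\omega\cup e_1^*o,\ u\rangle ,$$
where $o$ generates $H^{n-1}(S_q)$. The fibre of $e_1:E_q\to S_q$ is $\Phi$ with its paths reversed. So this number is a unit, by Leray–Hirsch.

By (5), left multiplication by $u$ is injective, so the listed classes are nonzero. Over a field, the Eilenberg–Moore spectral sequence bounds $H^*(\Omega)$ by $\operatorname{Tor}^{R[x]/(x^{m+1})}(R,R)$. The latter has exactly one class in each total degree $id$ and $id+r-1$. This proves the lemma over fields. The integral case follows by applying it to every prime field. ∎

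By the Serre spectral sequence, $H_{n+d}(\mathcal E)\cong H_n(M;H_d(E_q))$. Choose a cycle $\Theta$ corresponding to $[M]\otimes u$.

Define a local map $T:C_*(\Lambda)\to C_{*+d}(\Lambda)$ as follows. Cross with $\Theta$, and cap with the Thom class of the diagonal. Then transport the $\mathcal E$-factor to the fibre over the nearby base point of the other loop, apply $j$, and concatenate. This is the Chas–Sullivan product with $j_*\Theta$. On a fibre it is left multiplication by $\pm u$.

By (L) and Lemma 6.2, the constant loops and the maps $T^ij_*$ give an isomorphism
$$H_*(M)\oplus\bigoplus_{i\ge0}\overline H_{*-id}(\mathcal E)\ \xrightarrow{\ \cong\ }\ H_*(\Lambda). \tag{6}$$
The $i$-th summand is carried by loops that pass through their base point exactly $i+1$ times.

By (5) and Lemma 6.2, on a fibre $\nabla^k$ maps the sum of the summands with $i\ge k$ isomorphically onto $H_*(\Omega,q)$. By (L), it maps the corresponding sum in (6) isomorphically onto $H_*(\Lambda,M)$.

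Now suppose $\vee^kX=0$. Write $X=X'+X''$, where $X''$ is the part with $i\ge k$. Then $\operatorname{int}_0(X')\le k$, so $\vee^kX'=0$ by (1). Thus $\nabla^kX''=0$, and so $X''=0$. Together with (1), this proves Theorem B. ∎

The case $k=1$ also shows that $\nabla$ is onto, with kernel $\overline H_*(\mathcal E)$. Over a field, the dual statement is an exact sequence of $H^*(M)$-modules:
$$0\to H^{*-d}(\Lambda,M)\xrightarrow{\ \omega\circledast\ }H^*(\Lambda,M)\to H^{*-r+1}(SM)\to0,\qquad\omega\mapsto1 . \tag{7}$$

### 6.3. The degree bound

**Proposition 6.3.** *Let $M$ be exceptional. If $X\ne0$ is homogeneous and $\vee^kX=0$, then $\deg X\le kd+n$. No iterate $\vee^k$ vanishes identically.*

*Proof.* We may take $\mathbb F$ algebraically closed. It suffices to find $\omega$ and $u\in H_d(\Omega)$ such that $\nabla u$ is a unit and $H_{i+d}(\Omega)=uH_i(\Omega)$ for all $i\ge0$.

Indeed, (5) then shows that $\nabla^k$ is onto on $H_*(\Omega,q)$, with kernel in degrees at most $kd$. So (L) gives the degree bound, since the classes of constant loops have degree at most $n$. Also, $\nabla^k$ hits a class on which $\omega$ is nonzero, so $\vee^k\ne0$.

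For simply connected $M$, Lemma 6.2 supplies $\omega$ and $u$. So let $\pi=\pi_1M\ne1$ and $H^*(\widetilde M;\mathbb F)=\mathbb F[x]/(x^{m+1})$.

We first show that $m=1$. In characteristic $p$, the cohomology of $\widetilde M$ does not occur in adjacent degrees, so there is no $p$-torsion. In every characteristic, therefore, $H^*(\widetilde M;\mathbb Q)$ is truncated polynomial of the same form. Suppose $m\ge2$. Then $r$ is even. A nontrivial deck transformation acts by $x\mapsto\lambda x$, where $\lambda=\pm1$, and $\lambda^m=1$ because $M$ is oriented. Its Lefschetz number $1+\lambda+\dots+\lambda^m$ is then nonzero, which is impossible.

Thus $H_*(\Omega)=\mathbb F[u]\otimes\mathbb F\pi$, where $u\in H_{n-1}(\Omega\widetilde M)$ sweeps out $[\widetilde M]$. This sweep covers each lift of $q'$ with degree one. Hence
$$\partial u=\pm\sum_{g\in\pi}g\times g^{-1},$$
as computed in [Cl] for quotients of spheres.

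A class $\omega\in H^0(\Lambda,M)$ is a class function on $\pi$ with $\omega(1)=0$, and $\nabla u=\pm\sum_g\omega(g)g^{-1}$. So we need a unit in the hyperplane $Z_0$ of the centre of $\mathbb F\pi$ on which the coefficient of $1$ vanishes.

Suppose there is none. Then $Z_0$ lies in the union of the finitely many maximal ideals of the centre. As $\mathbb F$ is infinite, $Z_0$ equals one of them. Put $N=\sum_gg$, and let $C$ be the sum of a nontrivial conjugacy class, of size $c$. Both $C$ and $N-1$ lie in $Z_0$. Hence so do
$$CN=cN\qquad\text{and}\qquad(N-1)N=(|\pi|-1)N.$$
So $c=0$ and $|\pi|=1$ in $\mathbb F$. This is impossible, because $c$ divides $|\pi|$. ∎

## 7. Proof of Theorem A(2)

By Propositions 6.3 and 3.1, it remains to find a weighted model in which every Hochschild class of degree at most $kd+n$ has a representative of weight at most $k+2$.

**Case 1: $\pi_1M\ne1$.** Use the standard model. Each $z$ has degree $n-1=d$, so the weight is at most $(kd+n)/d<k+2$.

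**Case 2: $\pi_1M=1$ and $m\ge2$.** The minimal model of $C_*(\Omega M)$ is a tensor algebra $T(a_1,\dots,a_m)$ with $|a_i|=ir-1$. Its differential is decomposable, and the quadratic part is dual to the cup product [BL].

Choose a quasi-isomorphism from the minimal model to the standard model. For degree reasons, the $a_i$ with $i<m$ land in $A_0$, and $a_m$ lands in weight at most one. So the minimal model is a weighted model, in which weight counts the letters $a_m$.

For a Hochschild monomial, let $W$ be the sum of the indices of its letters. Let $s$ be the number of letters minus the number of bars. Then
$$\deg=rW-s,\qquad (m-1)\cdot\text{weight}\le W-s=\deg-(r-1)W. \tag{8}$$

The Hochschild differential and the quadratic differential preserve $W$, and the higher terms raise it. The associated graded complex is the Hochschild complex of the cobar construction on $H_*(M)$. By Koszul duality [JM], its homology is dual to $HH_*(\mathbb F[x]/(x^{m+1}))$, with $s$ the homological degree and $W$ the degree in $x$.

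By the standard periodic resolution, this homology is concentrated in the bidegrees
$$s=2j+\epsilon,\qquad W=j(m+1)+\epsilon+i\qquad(j\ge0,\ \epsilon\in\{0,1\},\ 0\le i\le m).$$
In such a bidegree,
$$\deg=jd+\epsilon(r-1)+ir,\qquad W-s=j(m-1)+i .$$
Since $d\ge n$, the bound $\deg\le kd+n$ forces either $j\le k$, or $j=k+1$ and $i=0$. In both cases $W-s\le(k+2)(m-1)$.

The filtration by $W$ is finite in each degree. So every nonzero class has a representative whose part of least $W$ lies in one of these bidegrees. The other monomials of this representative have smaller $W-s$, by (8). Hence all its monomials have weight at most $k+2$.

**Case 3: $\pi_1M=1$ and $m=1$.** Here $d=2n-2$, and $H_*(\Omega M)$ is a tensor algebra on one class of degree $n-1$. We will represent the square of this class with a single segment.

The space $M_0$ is simply connected and $\mathbb F$-acyclic, so $G_0$ is $\mathbb F$-acyclic. With $\Phi$ as in Lemma 6.1, define
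$$c:\Phi\times\Phi\to G_1,\qquad c(\alpha,\beta)=\alpha\cdot[\alpha(1),\beta(1)]\cdot\bar\beta ,$$
where the bracket is a segment and $\bar\beta$ is $\beta$ reversed. Let $\xi$ generate $H_{n-1}(\Phi)$, and let $*$ be the constant path. In $H_{n-1}(G_1)$ put
$$z=c_*(\xi\times*),\qquad z'=c_*(*\times\xi).$$
By Lemma 6.1, $z$ generates $H_{n-1}(G)$. The map $c$ sends the diagonal into $G_0$, so $z+z'=0$.

The loop $c(\alpha,*)\,c(*,\beta)$ contains the two segments $[\alpha(1),x_0]$ and $[x_0,\beta(1)]$. Remove the pause between them, slide their common vertex linearly to $\alpha(1)$, and remove the resulting constant segment. This is a homotopy in $G_2$ to $c(\alpha,\beta)$. Hence $z^2=-c_*(\xi\times\xi)$ in $H_*(G_2)$.

We may therefore choose cycles $z,u\in C_*(G_1)$ and a chain $b\in C_*(G_2)$ with $db=z^2-u$. The algebra $T(z,u,b)$, with weights $1,1,2$, is then a weighted model. The retraction onto $T(z)$ given by $u\mapsto z^2$, $b\mapsto0$ is a quasi-isomorphism.

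The Hochschild homology of $T(z)$ is spanned by the elements $z^i$, and by those $z^i|z$ for which the graded commutator $[z^i,z]$ vanishes. The degree bound gives $i\le2k+1$ for the first kind and $i\le2k$ for the second. Write $i=2j+\epsilon$ with $\epsilon\in\{0,1\}$.

The class $z^i$ lifts to $u^jz^\epsilon$, which has weight at most $k+1$. For $z^i|z$ we have $[z^\epsilon,z]=0$ and $[u,z]=-d[b,z]$. So, with the appropriate sign,
$$u^jz^\epsilon|z\ \pm\sum_{l=0}^{j-1}u^l\,[b,z]\,u^{j-1-l}z^\epsilon$$
is a cycle lifting $z^i|z$. Its weight is at most $j+\epsilon+2\le k+2$.

This completes the proof of Theorem A. ∎

## 8. Proof of Theorem C

Use rational coefficients. Put $m=8s-1$, $N=\mathbb{CP}^m$ and $n=2m+4=16s+2$.

**The product on $\Lambda N$.** By the Gysin sequence, $H^*(SN)$ is free over $\mathbb Q[x]/(x^m)$ on classes of degrees $0$ and $2m+1$. By (7), $H^*(\Lambda N,N)$ has the basis
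$$x^i\omega^j\quad(j\ge1),\qquad x^i\omega^j\beta\quad(j\ge0),\qquad 0\le i<m .$$
Here $|\omega|=1$ and $|\beta|=2m+2$. Products of $\omega$ and $\beta$ are $\circledast$-products, and $x$ acts by cup product through the base point. The first family has odd degrees and the second has even degrees.

We need three facts.

- The product $\circledast$ is $\mathbb Q[x]$-bilinear, because cutting preserves the base point.
- We have $x^m\omega=0$. Indeed, pulling back $x^{m+1}=0$ to $S^1\times\Lambda N$ and integrating gives $(m+1)x^m\omega=0$.
- We have $\beta\circledast\beta=0$. Indeed, on an even-dimensional manifold, classes of even degree anticommute [HW, Theorem 2.14].

Since $\circledast$ is associative and commutative up to sign, every product with two factors of even degree vanishes.

Choose a homogeneous class $X_0\in H_*(\Lambda N)$ with $\langle x^{m-1}\omega^{4s},X_0\rangle=1$. Its degree is odd.

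**The manifold.** Embed $N$ linearly in the first summand of $\mathbb{CP}^{m+2}\#(S^1\times S^{n-1})$. This connected sum has $\pi_1=\langle t\rangle$ and $\pi_2=\mathbb Z[t^{\pm1}]\ell$, where $\ell$ is the class of a line in $N$.

Represent $(1+t)\ell$ by an embedded sphere disjoint from $N$. Its normal bundle is trivial, since $w_2$ vanishes on it. Let $M$ be the result of surgery on this sphere. Then
$$\pi_1M=\langle t\rangle,\qquad\pi_2M=\mathbb Z\ell,\qquad t\ell=-\ell .$$
The embedding $\iota:N\to M$ has normal Euler class $x^2$. Set $X=\iota_*X_0$.

Choose a metric in which $N$ is totally geodesic. The Thom class of the diagonal of $M$ restricts to $\pm x^2$ times that of $N$. The definition of $\vee$ therefore gives
$$\iota^*(y_1\circledast\dots\circledast y_l)=\pm x^{2(l-1)}\,\iota^*y_1\circledast\dots\circledast\iota^*y_l , \tag{9}$$
with a sign depending only on degrees.

**Vanishing of $\vee^{3s}X$.** The component of contractible loops in $\Lambda M$ has fundamental group $\pi_2M\rtimes\pi_1M$. So its first integral homology relative to $M$ is the group of coinvariants $(\pi_2M)_{\pi_1M}=\mathbb Z/2$. Hence $\omega$ is not in the image of $\iota^*$.

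Suppose (9) pairs nontrivially with $X_0$, for homogeneous $y_1,\dots,y_l\in H^*(\Lambda M,M)$. Both $\circledast$ and $X_0$ have odd degree, so the number of even-degree factors is even. By the above it is zero.

Thus each $\iota^*y_a$ is a nonzero multiple of some $x^{i_a}\omega^{j_a}$. We have $i_a+j_a\ge2$, since $\omega$ itself is excluded. Comparing with $x^{m-1}\omega^{4s}$ gives
$$2(l-1)+\sum_a i_a=8s-2,\qquad\sum_a j_a=4s .$$
Adding these gives $4l-2\le12s-2$, so $l\le3s$. Thus all products of $3s+1$ classes vanish on $X$, which means that $\vee^{3s}X=0$.

**The lower bound for $\operatorname{int}_0$.** Let $M'\to M$ be the connected double cover, and let $\iota_1,\iota_2$ be the two lifts of $\iota$. We have $H_2(M';\mathbb Z)=\mathbb Z\ell$, and the deck transformation acts on it by $-1$. So some class in $H^2(M')$ restricts to $x$ under $\iota_1$ and to $-x$ under $\iota_2$. Integrating it over loops gives $\omega'\in H^1(\Lambda M',M')$ with $\iota_1^*\omega'=\omega$ and $\iota_2^*\omega'=-\omega$.

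On contractible loops, $\Lambda M'\to\Lambda M$ is a double cover. The transfer of $X$ is $X'=\iota_{1*}X_0+\iota_{2*}X_0$. A lift of a loop passes through its base point no more often than the loop does, so $\operatorname{int}_0(X')\le\operatorname{int}_0(X)$.

Apply (9) to both lifts, and note that $2(4s-1)=m-1$. This gives
$$\langle(\omega')^{\circledast4s},X'\rangle=\pm\bigl(1+(-1)^{4s}\bigr)\langle x^{m-1}\omega^{4s},X_0\rangle=\pm2 .$$
Thus $\vee^{4s-1}X'\ne0$. By (1), $\operatorname{int}_0(X)\ge\operatorname{int}_0(X')\ge4s$. ∎

## References

- [AH] J. F. Adams and P. J. Hilton, *On the chain algebra of a loop space*, Comment. Math. Helv. 30 (1956).
- [An] D. Anick, *Non-commutative graded algebras and their Hilbert series*, J. Algebra 78 (1982).
- [BCHST] S. Basu, S. Chenery, R. Huang, L. Stanton and S. Theriault, *Local inertness of Poincaré duality complexes*, arXiv:2608.17563.
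- [BL] H. J. Baues and J.-M. Lemaire, *Minimal models in homotopy theory*, Math. Ann. 225 (1977).
- [Cl] J. Clivio, *The Goresky–Hingston coproduct on based loop spaces*, arXiv:2510.23812.
- [FT] Y. Félix and D. Tanré, *Sur l'homologie de l'espace des lacets d'une variété compacte*, Ann. Sci. École Norm. Sup. 25 (1992).
- [GH] M. Goresky and N. Hingston, *Loop products and closed geodesics*, Duke Math. J. 150 (2009).
- [Go] T. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985).
- [HL] S. Halperin and J.-M. Lemaire, *Suites inertes dans les algèbres de Lie graduées*, Math. Scand. 61 (1987).
- [HT] K. Hess and A. Tonks, *The loop group and the cobar construction*, Proc. Amer. Math. Soc. 138 (2010).
- [HW] N. Hingston and N. Wahl, *Product and coproduct in string topology*, arXiv:1709.06839.
- [JM] J. D. S. Jones and J. McCleary, *Hochschild homology, cyclic homology, and the cobar construction*, Adams Memorial Symposium on Algebraic Topology 1, Cambridge Univ. Press, 1992.
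- [KS] P. Kupper and M. Stegemeyer, *On the string topology of symmetric spaces of higher rank*, arXiv:2212.09350.
- [Ma] J. P. May, *Classifying spaces and fibrations*, Mem. Amer. Math. Soc. 155 (1975).
- [Mc] J. McCleary, *On the mod p Betti numbers of loop spaces*, Invent. Math. 87 (1987).
- [MT] G. Massuyeau and V. Turaev, *Brackets in the Pontryagin algebras of manifolds*, Mém. Soc. Math. Fr. 154 (2017).
- [St] M. Stegemeyer, *On the string topology coproduct for Lie groups*, arXiv:2109.10190.
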